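\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tr}{\operatorname{tr}}

\title{Quotients of $Aut(F_n)$ by powers of Nielsen automorphisms\\
in the rank three case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For integers $m \geq 4$, we study $Q(3,m)$, the quotient of $Aut(F_3)$ by
the normal closure of the $m$th power of a Nielsen automorphism, and show
that it is infinite and has infinitely many finite quotients. In particular
$Q(3,5)$ is infinite, which answers a question of Bridson and Vogtmann in
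\cite{BV}. This extends, in rank three, results of Bridson and Vogtmann and
of Malestein and Putman \cite{MP}, which apply to large exponents and to
multiples of high powers of a prime. The proof combines Gersten's
presentation \cite{G}, the symmetry of that presentation under the rotation
group of a cube, and a representation of Jones \cite{J}.
\end{abstract}

\section{Introduction}

Write $F_n$ for the free group of rank $n$, and $Aut(F_n)$ for its group of
automorphisms. A Nielsen automorphism multiplies one element of a basis by
another and fixes the rest. All of these are conjugate, so there is a well
defined quotient $Q(n,m)$ of $Aut(F_n)$ by the normal closure of the $m$th
power of any one of them. In \cite[\S 3]{BV}, Bridson and Vogtmann ask for
which $n$ and $m$ this group is infinite, and they single out $Q(3,5)$ as a
test case. They also ask whether $Q(n,m)$ can have infinitely many finite
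quotients, and whether it is residually finite.

Two methods have been used to show that $Q(n,m)$ is infinite for $n \geq 3$.
Bridson and Vogtmann observed that $Q(n,m)$ acts on the free Burnside group
$B(n,m)$, with image containing the inner automorphisms. Hence it is infinite
whenever $B(n,m)$ is, for instance when $m \geq 665$ is odd \cite{A}.
Malestein and Putman \cite{MP} used the homology of finite covers to find
elements of infinite order when $m$ is divisible by a sufficiently high power
of a prime. Neither result covers $m=5$, or any other small prime.

More is known in rank two. Bou-Rabee and Hooper \cite{BH} showed that the
quotient of $F_2$ by the $m$th powers of all primitive elements is infinite
for $m \geq 4$. Dyer, Formanek and Grossman \cite{DFG} identified a subgroup
of index two in $Aut(F_2)$ with the braid group $B_4$ modulo its center, and
Chen, Lubotzky and Tiep \cite{CLT} combined this with the Burau
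representation to construct characteristic simple quotients of $F_2$. The
corresponding problem for powers of half-twists on a punctured sphere was
treated by Stylianakis \cite{S} and Masbaum \cite{Ma}, using the Jones
representation at roots of unity.

Let $SAut(F_3)$ be the group of automorphisms with determinant $1$ on the
abelianization. Its image $SQ(3,m)$ in $Q(3,m)$ has index two. By placing the
braids of Dyer, Formanek and Grossman on the faces of a cube, we are able to
apply the method of Stylianakis and Masbaum to this group and prove

\begin{thm} \label{main}
Let $m \geq 4$, and let $\alpha$ be the automorphism of
$F_3=\langle a,b,c\rangle$ given by
$$a \mapsto ab^2c^2, \qquad b \mapsto b, \qquad c \mapsto c.$$
There is a homomorphism
$$\rho_m : SQ(3,m) \to PGL_{14}(\C)$$
which is trivial on the inner automorphisms and sends $\alpha$ to an element
of infinite order. The group $Q(3,m)$ is infinite and has infinitely many
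finite quotients.

Moreover, if $m \geq 5$, then $Q(3,m)$ contains a nonabelian free group, and
$SQ(3,m)$ maps onto infinitely many pairwise nonisomorphic nonabelian finite
simple groups.
\end{thm}

We fix some conventions. Automorphisms and mapping classes are composed from
left to right, so $gh$ means first $g$ and then $h$. Commutators are
$[g,h]=ghg^{-1}h^{-1}$, and $\bar x$ stands for $x^{-1}$. Matrices act on
column vectors as usual.

For the exponent $m=5$, the theorem answers the question of Bridson and
Vogtmann, and it does so whether or not $B(3,5)$ is infinite.

\begin{cor} \label{five}
The group $Q(3,5)$ is infinite. In fact, the kernel of the natural map
$Q(3,5) \to Aut(B(3,5))$ contains an element of infinite order.
\end{cor}

We do not treat $m \leq 3$ or $n \geq 4$, and we do not decide whether
$Q(3,m)$ is residually finite.

Section 2 recalls a presentation of $SAut(F_3)$, and in Section 3 we use it
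to map $SAut(F_3)$ to the mapping class group of a sphere with eight marked
points. Section 4 defines $\rho_m$, and Section 5 computes its restriction to
a subgroup with two generators. Theorem \ref{main} and Corollary \ref{five}
are proved in Section 6. Appendix A shows that, for $m \geq 5$, these
representations do not extend to rank four.

\section{$SAut(F_3)$ and the cube}

Call $a,b,c,\bar a,\bar b,\bar c$ the \emph{letters}. We identify $a,b,c$
with the standard basis of $\R^3$, and $\bar a,\bar b,\bar c$ with their
negatives. Thus two letters $x,y$ are perpendicular exactly when
$x \neq y,\bar y$, and in that case the cross product $x \times y$ is again a
letter. Let $\Omega$ be the group of the $24$ rotations of the cube
$[-1,1]^3$. It acts transitively on ordered pairs of perpendicular letters,
and it preserves cross products.

For perpendicular letters $x,y$, let $E_{xy}$ be the automorphism which sends
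$x$ to $xy$ and fixes the letters other than $x$ and $\bar x$. Put
$$w_{xy}=E_{yx}E_{\bar x y}E_{\bar y \bar x}.$$
This automorphism sends $x \mapsto \bar y$ and $y \mapsto x$, and it fixes
the letters on the third axis. The following is Gersten's presentation
\cite{G}, written with our conventions.

\begin{fact}[Gersten] \label{gersten}
The group $SAut(F_3)$ is generated by the $E_{xy}$, with defining relations
\begin{enumerate}
\item[(R1)] $E_{xy}E_{x\bar y}=1$;
\item[(R2)] $[E_{xy},E_{uv}]=1$ if $x \notin \{u,v,\bar v\}$ and
$y \notin \{u,\bar u\}$;
\item[(R3)] $[E_{xy},E_{yz}]=E_{xz}$ if $x,y,z$ are pairwise perpendicular;
\item[(R4)] $w_{xy}=w_{\bar x \bar y}$;
\item[(R5)] $w_{xy}^4=1$.
\end{enumerate}
\end{fact}

By (R3), the group $SAut(F_3)$ is perfect. Note also that $\Omega$ permutes
the generators and the relations through its action on the subscripts.

\begin{lemma} \label{closure}
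Let $N_m$ be the normal closure in $SAut(F_3)$ of all the elements
$E_{xy}^m$. Then $Q(3,m)=Aut(F_3)/N_m$ and $SQ(3,m)=SAut(F_3)/N_m$.
\end{lemma}

\begin{proof}
The signed permutations of the basis permute the $E_{xy}$ transitively by
conjugation, and together with $SAut(F_3)$ they generate $Aut(F_3)$. So $N_m$
is normal in $Aut(F_3)$, and it is the normal closure there of any one of the
$E_{xy}^m$.
\end{proof}

\section{Half-twists on the cube}

Let $C$ be the boundary of the cube, with its eight vertices marked. Let $M$
be the group of isotopy classes of orientation preserving homeomorphisms of
$C$ which permute the vertices. Each rotation in $\Omega$ gives an element of
$M$. The words clockwise and counterclockwise refer to the view from outside
the cube.

For a letter $x$, let $C_x$ be the face with outward normal $x$. For
perpendicular letters $x,z$, let
$$h_{xz}=h_{zx} \in M$$
be the counterclockwise half-twist along the edge $C_x \cap C_z$. Half-twists
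along disjoint edges commute, half-twists along edges with one common vertex
satisfy the braid relation, and all half-twists are conjugate in $M$.

Let $\delta_x \in M$ be the counterclockwise quarter turn of the face $C_x$.
This rotates $C_x$ rigidly, and is damped to the identity across a thin
collar outside $C_x$.

\begin{lemma} \label{face}
Let $s_1,s_2,s_3,s_4$ be the half-twists along the edges of $C_x$, listed in
clockwise order starting at any edge. Then
\begin{enumerate}
\item $s_1s_2s_3=\delta_x$;
\item $(s_1s_3^{-1})\,s_2\,(s_1s_3^{-1})^{-1}=s_4$;
\item $\delta_{\bar x}\delta_x^{-1}$ is the class of a rotation of the cube
by a quarter turn about the axis through $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Follow the four vertices of $C_x$ while $s_1$, $s_2$, $s_3$ are performed in
turn. Three of them each advance one place counterclockwise, moving just
outside the face. The fourth travels through the interior of the face, and it
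also ends one place counterclockwise from where it began. This motion is
homotopic to the quarter turn, which proves 1.

The map $\delta_x$ carries the fourth edge to the third, so
$\delta_x^{-1}s_4\delta_x=s_3$. By part 1 and the braid relations,
$$s_4=\delta_x s_3\delta_x^{-1}=s_1\,s_2s_3s_2^{-1}\,s_1^{-1}
=s_1\,s_3^{-1}s_2s_3\,s_1^{-1},$$
which proves 2.

For 3, project $C$ radially to a round sphere with poles $x$ and $\bar x$.
Seen from the pole $x$, both $\delta_x^{-1}$ and $\delta_{\bar x}$ turn
clockwise. Their product therefore rotates each circle of latitude through an
angle which depends continuously on the latitude, and which equals $-\pi/2$
on two polar caps containing all of the marked points. A linear homotopy of
this angle to the constant $-\pi/2$ gives the required isotopy.
\end{proof}

\begin{prop} \label{phi}
There is a homomorphism $\varphi : SAut(F_3) \to M$ such that
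\begin{equation} \label{formula}
\varphi(E_{xy})=h_{xz}\,h_{x\bar z}^{-1}, \qquad \text{where } z=x \times y.
\end{equation}
It is trivial on the inner automorphisms.
\end{prop}

\begin{proof}
Write $e_{xy}$ for the right side of \eqref{formula}. It is made of the
half-twists along the two edges of $C_x$ parallel to $y$. These edges are
disjoint, so the two factors commute. For $r \in \Omega$ we have
\begin{equation} \label{equiv}
r^{-1}e_{xy}\,r=e_{r(x)r(y)}.
\end{equation}
Hence it suffices to check the relations of Fact \ref{gersten} when $x=a$ and
$y=b$. In clockwise order, the half-twists on the face $C_a$ are
\begin{equation} \label{si}
s_1=h_{ac}, \qquad s_2=h_{ab}, \qquad s_3=h_{a\bar c}, \qquad s_4=h_{a\bar b}.
\end{equation}
Since $a \times b=c$, $a \times c=\bar b$ and $b \times c=a$, we have
\begin{equation} \label{three}
e_{ab}=s_1s_3^{-1}, \qquad e_{ac}=s_4s_2^{-1}, \qquad
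e_{bc}=s_2h_{b\bar a}^{-1}.
\end{equation}

\smallskip\noindent
RELATION (R1). Replacing $y$ by $\bar y$ exchanges $z$ and $\bar z$, and so
inverts $e_{xy}$.

\smallskip\noindent
RELATION (R2). The conditions on $u$ and $v$ leave two possibilities. If
$u=\bar a$, then $e_{ab}$ and $e_{uv}$ are supported near opposite faces, and
they commute. Otherwise $u \in \{c,\bar c\}$ and $v \in \{b,\bar b\}$. Then
all of the edges involved are parallel to $b$, so any two are equal or
disjoint, and again $e_{ab}$ and $e_{uv}$ commute.

\smallskip\noindent
RELATION (R3). Here $z=c$ or $z=\bar c$. The edge $C_b \cap C_{\bar a}$ is
disjoint from $C_a$, so $h_{b\bar a}$ commutes with every $s_i$. By part 2 of
Lemma \ref{face} we have $e_{ab}s_2e_{ab}^{-1}=s_4$. Therefore
$$[e_{ab},e_{bc}]=[e_{ab},s_2]=s_4s_2^{-1}=e_{ac}$$
and
$$[e_{ab},e_{b\bar c}]=[e_{ab},s_2^{-1}]=s_4^{-1}s_2=e_{a\bar c}.$$

\smallskip\noindent
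RELATIONS (R4) AND (R5). We have
$b \times a=\bar a \times b=\bar b \times \bar a=\bar c$. Half-twists on the
faces $C_c$ and $C_{\bar c}$ commute, and so
$$e_{ba}\,e_{\bar a b}\,e_{\bar b \bar a}
=\bigl(h_{b\bar c}\,h_{\bar a\bar c}\,h_{\bar b\bar c}\bigr)
\bigl(h_{\bar b c}\,h_{\bar a c}\,h_{bc}\bigr)^{-1}.$$
The directions $b,\bar a,\bar b$ are in clockwise order around $C_{\bar c}$,
and $\bar b,\bar a,b$ are in clockwise order around $C_c$. By parts 1 and 3
of Lemma \ref{face}, this element is $\delta_{\bar c}\delta_c^{-1}$, a
quarter turn of the cube about the axis through $c$. Its fourth power is
trivial, which gives (R5). It also commutes with the half turn about that
axis, which sends $a$ to $\bar a$ and $b$ to $\bar b$. Together with
\eqref{equiv}, this gives (R4).

\smallskip
Thus $\varphi$ exists. Finally, the automorphism $g \mapsto \bar c g c$ is
$E_{ac}E_{bc}E_{\bar a c}E_{\bar b c}$. Its image is
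$$(h_{a\bar b}h_{ab}^{-1})(h_{ba}h_{b\bar a}^{-1})
(h_{\bar a b}h_{\bar a\bar b}^{-1})(h_{\bar b\bar a}h_{\bar b a}^{-1})=1.$$
By \eqref{equiv}, the conjugations by $a$ and $b$ have trivial image as well.
\end{proof}

On the copy of $SAut(F_2)$ which fixes $c$, the homomorphism $\varphi$ is
made of two mirror images of the correspondence in \cite{DFG}, one on $C_c$
and one on $C_{\bar c}$.

\section{The Jones representation}

Choose a path of seven edges through all of the vertices of the cube, whose
first three edges carry the half-twists $s_1,s_2,s_3$ of \eqref{si}. For
example, continue from there to the face $C_{\bar a}$ and go around it. Let
$\sigma_1,\ldots,\sigma_7$ be the half-twists along this path, so that
$\sigma_i=s_i$ for $i \leq 3$. By \cite[Theorem 4.5]{B}, these generate $M$,
and defining relations are the braid relations together with
\begin{equation} \label{sphere}
\sigma_1\cdots\sigma_6\sigma_7^2\sigma_6\cdots\sigma_1=1, \qquad
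(\sigma_1\cdots\sigma_7)^8=1.
\end{equation}

Let $A \in \C^\times$ and put $d=-A^2-A^{-2}$. Let $V$ be the complex vector
space whose basis consists of the $14$ ways of joining the points
$1,\ldots,8$ of a line in pairs by disjoint arcs in a half plane. The
Temperley--Lieb operators $U_1,\ldots,U_7$ act on a basis diagram as follows.
If $i$ is joined to $i+1$, then $U_i$ multiplies the diagram by $d$.
Otherwise $U_i$ joins the partners of $i$ and $i+1$ to each other, and joins
$i$ to $i+1$. In particular $U_i^2=dU_i$. Put
$$T_i=1+A^{-2}U_i.$$
We use the following result of Jones \cite[\S 10]{J}, in the form given by
Masbaum \cite{Ma}.

\begin{fact}[Jones] \label{jones}
The operators $T_i$ are invertible and satisfy the braid relations, and the
two words in \eqref{sphere} act on $V$ as scalars. Hence
$\sigma_i \mapsto T_i$ defines a homomorphism $\pi_A : M \to PGL(V)$.
\end{fact}

Indeed, $V$ is the Kauffman bracket skein module of a ball with eight
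boundary points, and $AT_i$ adds a crossing. The two braids in \eqref{sphere}
can be undone inside the ball at the cost of a change of framing, which
contributes a power of $-A^3$.

From now on fix $m \geq 4$, and set
$$q=e^{2\pi i/m}, \qquad \tau=q+q^{-1}=2\cos(2\pi/m).$$
Thus $0 \leq \tau<2$, and $\tau>0$ if $m \geq 5$. Choose $A$ so that
$-A^{-4}=q$.

\begin{lemma} \label{rho}
The composite $\pi_A \circ \varphi$ induces a homomorphism
$\rho_m : SQ(3,m) \to PGL(V)$.
\end{lemma}

\begin{proof}
Since $1+A^{-2}d=q$, the relation $U_i^2=dU_i$ gives $(T_i-1)(T_i-q)=0$. As
$q \neq 1$, the operator $T_i$ is diagonalizable and $T_i^m=1$. So $\pi_A$
kills the $m$th power of every half-twist. The two factors in
\eqref{formula} commute, and hence $\pi_A(\varphi(E_{xy}))^m=1$. Now apply
Lemma \ref{closure}.
\end{proof}

\section{The subgroup supported on one face}

Let $J=\langle E_{ab},E_{a\bar c}\rangle$. By \eqref{three} and part 2 of
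Lemma \ref{face}, the images of its two generators under $\rho_m$ are
represented by the operators
$$\hat X=T_1T_3^{-1}, \qquad \hat Y=T_2\hat X T_2^{-1}\hat X^{-1}.$$
Each is a product of two commuting operators whose $m$th powers are trivial,
so $\hat X^m=\hat Y^m=1$. Let $\hat H \subset GL(V)$ be the group they
generate.

For $k \in \{0,2,4\}$, let $V_k \subset V$ be spanned by the diagrams with at
most $k$ arcs from $\{1,2,3,4\}$ to $\{5,6,7,8\}$. The filtration
$V_0 \subset V_2 \subset V_4=V$ is preserved by $U_1$, $U_2$ and $U_3$.

\begin{lemma} \label{filtration}
The group $\hat H$ acts trivially on $V_0$ and on $V/V_2$. The quotient
$V_2/V_0$ is a sum of three copies of one three dimensional module, on which
$\hat X$ and $\hat Y$ act, in a suitable basis, by
\begin{equation} \label{XY}
X=\begin{pmatrix} q&0&0\\ 0&1&0\\ 0&0&q^{-1}\end{pmatrix}, \qquad
Y=\begin{pmatrix} 0&0&-1\\ 1+q^{-1}&1+\tau&0\\ 1+\tau&(1+q)\tau&0
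\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
In a diagram of $V_0$, the first four points are paired as $(12)(34)$ or as
$(14)(23)$. Both $U_1$ and $U_3$ multiply the first pairing by $d$ and change
the second into the first. So $T_1=T_3$ on $V_0$. On $V/V_2$ the operators
$U_1,U_2,U_3$ vanish, so $T_1=T_3$ there too. On both spaces $\hat X=1$, and
hence $\hat Y=1$.

The quotient $V_2/V_0$ has a basis of nine diagrams $D_{i,j}$, with
$i \in \{1,2,3\}$ and $j \in \{5,6,7\}$. Here $D_{i,j}$ joins $i$ to $i+1$
and $j$ to $j+1$, and its other two arcs go from the first four points to the
last four. Fix $j$ and drop it from the notation. Modulo $V_0$ we have
$$U_iD_i=dD_i, \qquad U_iD_{i\pm1}=D_i, \qquad U_1D_3=U_3D_1=0.$$
In the basis $v_i=A^{2i}D_i$, the operators $T_1,T_2,T_3$ are therefore the
reduced Burau matrices
$$\begin{pmatrix} q&1&0\\0&1&0\\0&0&1\end{pmatrix}, \qquad
\begin{pmatrix} 1&0&0\\-q&q&1\\0&0&1\end{pmatrix}, \qquad
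\begin{pmatrix} 1&0&0\\0&1&0\\0&-q&q\end{pmatrix}.$$
Multiplying out, we find that $\hat X$ and $\hat Y$ act by
$$\begin{pmatrix} q&1&0\\0&1&0\\0&1&q^{-1}\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix} 1+q^{-1}&0&-1\\ q^{-1}-q&q&0\\ q^{-1}&0&0\end{pmatrix}.$$
Put $f=v_1+(1-q)v_2-qv_3$. Then $\hat Xf=f$, and
$$\hat Yv_1=(1+q^{-1})f+(1+\tau)v_3, \qquad
\hat Yf=(1+\tau)f+(1+q)\tau v_3, \qquad \hat Yv_3=-v_1.$$
In the basis $v_1,f,v_3$, this is \eqref{XY}.
\end{proof}

Since $\hat H$ acts trivially on $V_0 \neq 0$, it contains no scalar other
than the identity. So $\hat H$ maps isomorphically onto $\rho_m(J)$. It also
maps onto the group
$$H=\langle X,Y\rangle \subset SL_3(\C).$$

\begin{lemma} \label{infinite}
The matrix $X^2Y^2$ has infinite order.
\end{lemma}

\begin{proof}
The diagonal entries of $Y^2$ are $-(1+\tau)$, $(1+\tau)^2$ and $-(1+\tau)$.
Since $q^2+q^{-2}=\tau^2-2$, we get
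\begin{equation} \label{trace}
\tr(X^2Y^2)=(1+\tau)^2-(1+\tau)(\tau^2-2)=3+\tau(4-\tau^2) \geq 3.
\end{equation}
A $3 \times 3$ matrix of finite order is diagonalizable, with eigenvalues of
modulus $1$. If its trace is a real number at least $3$, it must be the
identity. But the $(2,1)$ entry of $X^2Y^2$ is $(1+\tau)(1+q^{-1})$, which is
not zero.
\end{proof}

\begin{lemma} \label{connected}
If $m \geq 5$, then the Zariski closure of $\hat H$ is connected and is not
solvable.
\end{lemma}

\begin{proof}
First we show that $H$ is irreducible. The eigenvalues of $X$ are distinct,
so an $H$-invariant subspace is spanned by a subset of $\{v_1,f,v_3\}$. The
entries $1+q^{-1}$, $(1+q)\tau$ and $-1$ of $Y$ are nonzero. So if the subset
contains $v_1$ it contains $f$, if it contains $f$ it contains $v_3$, and if
it contains $v_3$ it contains $v_1$. It is therefore empty or the whole
basis.

Let $K \subset SL_3(\C)$ be the Zariski closure of $H$, with identity
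component $K^\circ$. By Clifford's theorem, and because $3$ is prime, there
are three cases.

\smallskip\noindent
CASE 1: $K^\circ$ acts by scalars. Then $K$ is finite, contradicting Lemma
\ref{infinite}.

\smallskip\noindent
CASE 2: $K$ permutes three lines whose sum is $\C^3$. A matrix of finite
order which permutes these lines nontrivially has trace of modulus at most
$1$. The matrices $X$ and $Y$ have finite order and trace $1+\tau>1$, so they
preserve each line. This contradicts irreducibility.

\smallskip\noindent
CASE 3: $K^\circ$ is irreducible. A connected irreducible algebraic subgroup
of $SL_3(\C)$ is either $SL_3(\C)$ or a conjugate of $SO_3(\C)$. In the first
case $K=K^\circ$. In the second, $K$ lies in the normalizer of $K^\circ$ in
$SL_3(\C)$, so $X=\omega X_0$ with $\omega^3=1$ and $X_0 \in K^\circ$. The
element $X_0$ has finite order and lies in a conjugate of $SO_3(\C)$, so its
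trace is real. As $\tr X=1+\tau$ is real and nonzero, we have $\omega=1$. The
same argument applies to $Y$, and again $K=K^\circ$.

\smallskip
Thus $K$ is connected and is not solvable. By Lemma \ref{filtration}, the
Zariski closure of $\hat H$ maps onto $K$, and the kernel acts trivially on
each quotient of the filtration. The kernel is therefore unipotent, and so it
is connected, since we are in characteristic zero. The lemma follows.
\end{proof}

\section{The groups $Q(3,m)$: Proof of Theorem \ref{main}}

We need three standard results on linear groups. The first is due to Mal'cev
\cite{M} and the second to Tits \cite{T}. The third is a consequence of the
strong approximation theorem of Weisfeiler \cite{W}; see also Pink \cite{P}.

\begin{fact} \label{linear}
\leavevmode
\begin{enumerate}
\item A finitely generated linear group is residually finite.
\item A subgroup of $GL_N(\C)$ is either virtually solvable or contains a
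nonabelian free group.
\item Let $\mathbf{G}$ be a connected simple algebraic group of adjoint type
over $\overline{\Q}$. A finitely generated, perfect, Zariski dense subgroup
of $\mathbf{G}(\overline{\Q})$ maps onto infinitely many pairwise
nonisomorphic nonabelian finite simple groups.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{main}]
The homomorphism $\rho_m$ was constructed in Lemma \ref{rho}. It is trivial
on the inner automorphisms by Proposition \ref{phi}.

We have $\alpha=E_{ac}^2E_{ab}^2$. There is a rotation of the cube which
fixes $a$ and sends $b \mapsto c$ and $\bar c \mapsto b$. By \eqref{equiv},
it conjugates $\varphi(E_{ab}^2E_{a\bar c}^2)$ to $\varphi(\alpha)$. Hence
$\rho_m(\alpha)$ is conjugate in $PGL(V)$ to the class of
$\hat X^2\hat Y^2$. This class has infinite order, by Lemma \ref{infinite}
and the fact that $\hat H$ embeds in $PGL(V)$. In particular, $Q(3,m)$ is
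infinite.

Let $L$ be the intersection of $\ker \rho_m$ with its conjugate by an element
of $Q(3,m)$ outside $SQ(3,m)$. Then $L$ is normal in $Q(3,m)$. The quotient
$Q(3,m)/L$ is infinite and finitely generated, and it has a subgroup of index
two which embeds in $PGL(V) \times PGL(V)$. So it is linear. By part 1 of
Fact \ref{linear}, it has finite quotients of unbounded order.

Now suppose that $m \geq 5$. By Lemma \ref{connected}, the group
$\rho_m(J) \cong \hat H$ is not virtually solvable. By part 2 of Fact
\ref{linear} it contains a nonabelian free group, and this lifts to $Q(3,m)$.

Finally, let $\Lambda$ be the image of $\rho_m$. It is finitely generated and
perfect, and it lies in $PGL_{14}(\overline{\Q})$ because $A$ is a root of
unity. By \eqref{equiv}, it is generated by the conjugates of $\rho_m(J)$
under the images of the rotations in $\Omega$. Each of these subgroups has
connected, nonsolvable Zariski closure, by Lemma \ref{connected}. So the
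Zariski closure of $\Lambda$ is connected and nonsolvable as well, and it
maps onto a simple group $\mathbf{G}$ of adjoint type over $\overline{\Q}$.
Applying part 3 of Fact \ref{linear} to the image of $\Lambda$ in
$\mathbf{G}(\overline{\Q})$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{five}]
By Theorem \ref{main}, the automorphism $\alpha^5$ has infinite order in
$Q(3,5)$. Explicitly, for $m=5$ we have $\tau=(\sqrt5-1)/2$, and the trace in
\eqref{trace} is $3+\sqrt5$. On the other hand, $\alpha^5$ sends $a$ to
$a(b^2c^2)^5$ and fixes $b$ and $c$, so it acts trivially on $B(3,5)$.
\end{proof}

\appendix

\section{On the case of rank four}

Formanek and Procesi \cite{FP} proved that, for any group $G$, the subgroup
$G \times 1$ of
$$\langle\, G \times G,\ t \mid t(g,g)t^{-1}=(1,g) \text{ for all } g \in G
\,\rangle$$
has virtually solvable image in every finite dimensional linear
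representation. Their theorem explains why our construction is confined to
rank three.

\begin{prop}
For $m \geq 5$, the representation $\pi_A \circ \varphi$ of $SAut(F_3)$ does
not extend to a homomorphism $SAut(F_4) \to PGL(V)$.
\end{prop}

\begin{proof}
Let $F_4=\langle a,b,c,u\rangle$. The subgroups
$J=\langle E_{ab},E_{ac}\rangle$ and $\langle E_{ub},E_{uc}\rangle$ are free
of rank two and commute with each other. For $y \in \{b,c\}$, the relation
$[E_{au},E_{uy}]=E_{ay}$ says that
$$E_{au}^{-1}(E_{ay}E_{uy})E_{au}=E_{uy}.$$
By the theorem just quoted, with $t=E_{au}^{-1}$, the image of $J$ in any
linear representation of $SAut(F_4)$ is virtually solvable. The group
$PGL(V)$ is linear, and by Lemma \ref{connected} the image of $J$ under
$\pi_A \circ \varphi$ is not virtually solvable.
\end{proof}

\end{document}
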